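# A sharp lower bound on defect-induced superfluidity at any interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ bosons on a ring of $L$ sites of a deep optical lattice, described by the Bose-Hubbard model with arbitrary repulsion. We prove that whenever $N$ is not a multiple of $L$, the number of superfluid atoms obeys $N_{\rm s}\ge m/m^*$, where $m^*$ is the mass read off from the longest-wavelength excitation. We also prove that repulsion never makes $m^*$ larger than its value for a single atom. One vacancy or interstitial therefore always induces at least the response of a hard-core vacancy, up to a factor that tends to one with the system size. Both bounds are asymptotically sharp, and they extend to coupled tubes and to any dimension.

## I. Introduction

Andreev and Lifshitz, and also Chester, proposed that mobile point defects can carry a superflow through a crystal [1]. Astrakharchik, Krutitsky, Lewenstein, Mazzanti and Boronat [2] showed that an optical lattice near integer filling is a controlled setting for this mechanism. For a Tonks-Girardeau gas with $N\le L$ in a deep lattice, the number of superfluid atoms is [2,3]

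$$
N_{\rm s}=\frac{m}{m_{\rm eff}}\,\frac{\sin(\pi N/L)}{\sin(\pi/L)}, \tag{1}
$$

where $m$ is the atomic mass and $m_{\rm eff}$ is the band mass. The response vanishes at unit filling, while one vacancy gives $N_{\rm s}=m/m_{\rm eff}$. The same mass appears in the excitation spectrum of the vacancy. These results rest on the Bose-Fermi mapping, and at finite interaction Ref. [2] studies the spectrum numerically.

Away from solvable limits, lower bounds on $N_{\rm s}$ are hard to obtain. Leggett's upper bound [4] is general and has been tested with modulated condensates [5]. The corresponding lower bound in terms of the density profile applies only at weak interaction [6]. Rigorous results cover the Gross-Pitaevskii limit [7] and weak perturbations of free lattice fermions [8]. Oshikawa related commensurability to the Drude weight by a topological argument [9]. We know of no earlier explicit lower bound that holds uniformly in the interaction and the filling.

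Here we prove such a bound for the Bose-Hubbard model. For every repulsion:

- The cheapest excitation that carries momentum has the smallest allowed momentum.
- Its energy is at least that of a single free atom with that momentum.
- At every incommensurate particle number, this energy bounds $N_{\rm s}$ from below.

The method folds the ring along a mirror. In suitable even and odd modes the Hamiltonian has no sign problem, and the current across the mirror dominates the density difference across it. The choice of modes follows the duplicate variables of Ginibre and Lebowitz [10]. The folding follows the reflection inequalities of Messager and Miracle-Solé, Schrader and Hegerfeldt [11]. The link to $N_{\rm s}$ is the Lieb-Schultz-Mattis twist [12], with an optimized phase. The spectral bound resembles Aldous' gap identity for the interchange process [13], which covers the isotropic ferromagnet but not the present model.

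Section II defines the model and states the results. Section III constructs the mirror representation. Sections IV and V treat the excitation spectrum and the superfluid fraction. Section VI extends both to higher dimensions, and Section VII summarizes what is proved and what remains open.

## II. Hamiltonian

On a ring with lattice constant $a_0$, the Hamiltonian with twist angle $\theta$ is

$$
H(\theta)=-J\sum_{\ell=1}^{L}\left(e^{-i\theta/L}a^\dagger_{\ell+1}a_\ell+{\rm h.c.}\right)+\frac U2\sum_{\ell=1}^{L}a^\dagger_\ell a^\dagger_\ell a_\ell a_\ell . \tag{2}
$$

We assume $J>0$, $U>0$, $L\ge6$ and $N\ge1$, and write $H=H(0)$. At fixed $N$ all operators are finite matrices. By the Perron-Frobenius theorem, the ground state $\psi$ of $H$ is unique and has positive amplitudes in the site-occupation basis. It is therefore invariant under the one-site translation $T$ and under all reflections of the ring.

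Let $E(\theta)$ be the ground-state energy and $E_0=E(0)$. As in Ref. [2], we define the superfluid number by [14]

$$
N_{\rm s}=\frac{mL^2a_0^2}{\hbar^2}\,E''(0). \tag{3}
$$

A single atom has dispersion $\varepsilon(q)=2J(1-\cos q)$ and band mass $m_{\rm eff}=\hbar^2/(2Ja_0^2)$. Here $q$ is the dimensionless crystal momentum, a multiple of $q_1=2\pi/L$ defined modulo $2\pi$.

For $q\neq0$, let $E_0+\omega(q)$ be the lowest many-body energy with total momentum $q$. Reflection symmetry gives $\omega(-q)=\omega(q)$. We define the spectral mass $m^*$ by

$$
\omega(q_1)=\frac{\hbar^2k_1^2}{2m^*},\qquad k_1=\frac{q_1}{a_0}. \tag{4}
$$

**Result 1.** For every $N$ and every $q\neq0$,

$$
\omega(q)\ \ge\ \omega(q_1)\ \ge\ \varepsilon(q_1). \tag{5}
$$

The second inequality is strict for $N\ge2$.

**Result 2.** If $N$ is not a multiple of $L$, then

$$
N_{\rm s}\ \ge\ \frac{m}{m^*}\ \ge\ \eta_L\,\frac{m}{m_{\rm eff}},\qquad 
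\eta_L=\left[\frac{\sin(\pi/L)}{\pi/L}\right]^2 . \tag{6}
$$

The factor $\eta_L$ tends to one as $L\to\infty$. For the size $L=12$ used in Ref. [2], it equals $0.977$.

## III. Mirror representation

### A. Even and odd modes

For an integer $s$, let $P_s$ be the reflection $\ell\mapsto\bar\ell=s-\ell$. Call the sites with $s/2<\ell<(s+L)/2$ the right half $\mathcal R$, and call their images the left half. At each of its two ends, the mirror either cuts a bond or passes through a fixed site $z=\bar z$.

For $\ell\in\mathcal R$, introduce boson modes $c_\ell$ and $d_\ell$ by

$$
a_\ell=\frac{c_\ell-i\,d_\ell}{\sqrt2},\qquad a_{\bar\ell}=\frac{c_\ell+i\,d_\ell}{\sqrt2}. \tag{7}
$$

On fixed sites we keep $a_z$. The Fock states of these modes form the *mirror basis*. The reflection preserves $c_\ell$ and $a_z$ and reverses the sign of $d_\ell$. Thus $P_s$ is the parity of the total number of $d$ particles.

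The hopping terms of $H$ are of three kinds.

1. A bond inside $\mathcal R$, together with its image, gives $-J(c^\dagger_{\ell+1}c_\ell+d^\dagger_{\ell+1}d_\ell+{\rm h.c.})$.
2. A bond cut by the mirror gives the diagonal term $-J(c^\dagger_\ell c_\ell-d^\dagger_\ell d_\ell)$.
3. The two bonds at a fixed site give $-\sqrt2J(a_z^\dagger c_\ell+{\rm h.c.})$.

The interaction on a fixed site is diagonal. On a pair of sites $\ell,\bar\ell$, dropping the index on the right-hand side,

$$
a^{\dagger2}_\ell a_\ell^2+a^{\dagger2}_{\bar\ell}a_{\bar\ell}^2
=\tfrac12\left(c^{\dagger2}c^2+d^{\dagger2}d^2\right)+2c^\dagger c\,d^\dagger d
-\tfrac12\left(c^{\dagger2}d^2+d^{\dagger2}c^2\right). \tag{8}
$$

Since $U>0$, every off-diagonal element of $H$ in the mirror basis is real and nonpositive. The factor $i$ in Eq. (7) is what gives the last term of Eq. (8) this sign.

These elements connect all basis states of a given parity. Indeed, we can bring any two $d$ particles to one site and convert them into $c$ particles. We repeat this until at most one $d$ particle remains, and then move all particles to one chosen site of $\mathcal R$.

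The Perron-Frobenius theorem therefore applies in each parity sector. The lowest state of each sector is unique and, with a suitable overall phase, has strictly positive components in the mirror basis. In the even sector this state is $\psi$. In the odd sector we call it $\chi_s$, and we write its energy as $E_0+\Omega_s$, with $\Omega_s>0$.

### B. Sign of the current

For a fixed mirror, abbreviate transition matrix elements as

$$
\langle O\rangle_*=\langle\psi|O|\chi_s\rangle .
$$

They vanish for operators that are even under $P_s$. They are nonnegative for operators with nonnegative entries in the mirror basis. In particular,

$$
\langle c^\dagger_\ell d_{\ell'}\rangle_*>0,\qquad \langle a^\dagger_z d_{\ell'}\rangle_*>0,\qquad
\langle d^\dagger_{\ell'}c_\ell\rangle_*\ge0,\qquad \langle d^\dagger_{\ell'}a_z\rangle_*\ge0 . \tag{9}
$$

The first two are strict because some odd basis state has a $d$ particle at $\ell'$. For $N\ge2$ the last two are strict as well.

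Define the current operators

$$
K_{x,y}=-i\left(a_x^\dagger a_y-a_y^\dagger a_x\right).
$$

Substituting Eq. (7) and discarding the even terms gives, for $\ell,\ell'\in\mathcal R$,

$$
\begin{aligned}
\langle K_{\ell,\bar\ell'}\rangle_*&=\tfrac12\left\langle c_\ell^\dagger d_{\ell'}+d_\ell^\dagger c_{\ell'}+{\rm h.c.}\right\rangle_*>0,\\
\langle K_{\ell,z}\rangle_*=\langle K_{z,\bar\ell}\rangle_*&=\tfrac1{\sqrt2}\left\langle a_z^\dagger d_\ell+d_\ell^\dagger a_z\right\rangle_*>0 .
\end{aligned} \tag{10}
$$

All transition currents from the left half toward the right half thus have the same sign.

## IV. Excitation spectrum

We first identify the momentum of $\chi_s$, then compute its energy, and finally compare it with all other states.

### A. Momentum of the lowest odd state

The operator $T+T^{-1}$ commutes with $H$ and with $P_s$. Since $\chi_s$ is unique in its sector,

$$
(T+T^{-1})\chi_s=2\cos q\;\chi_s
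$$

for some allowed momentum $0\le q\le\pi$. Let $O_\ell$ be the translates of any operator. Because $T\psi=\psi$, the numbers $F_\ell=\langle O_\ell\rangle_*$ obey

$$
F_{\ell+1}+F_{\ell-1}=2\cos q\;F_\ell . \tag{11}
$$

If $q=0$, then $T\chi_s=\chi_s$ and $F_\ell$ is constant. If $q=\pi$, then $T\chi_s=-\chi_s$ and $F_\ell$ alternates in sign.

Apply this to the bond currents $j_\ell=\langle K_{\ell+1,\ell}\rangle_*$. By Eq. (10), they are positive on the bond or bonds at the end $s/2$ of the mirror, and negative at the opposite end. Hence $q\ne0$ for every mirror.

The mirror $P_0$ passes through the site $0$, so $j_{-1}$ and $j_0$ are both positive. This excludes $q=\pi$, and therefore

$$
0<q<\pi\qquad\text{for }\chi_0 . \tag{12}
$$

For $P_1$ the right half is $\{1,\dots,R\}$ with $R=\lfloor L/2\rfloor$. Take $F_\ell=\langle K_{\ell,\ell-R}\rangle_*$. When $1\le\ell\le R$, the site $\ell-R$ lies in the left half. By Eq. (10), $F_\ell$ is then positive on $R\geq3$ consecutive sites.

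This again excludes $q=\pi$, so Eq. (11) makes $F_\ell$ a real sinusoid of wave number $q$. A step of size $q<\pi$ cannot jump over a negative half-period. All $R$ points therefore lie in one positive half-period, which gives $(R-1)q<\pi$. For $L\ge6$ we have $(R-1)\,2q_1\ge\pi$. Consequently

$$
q=q_1\qquad\text{for }\chi_1 . \tag{13}
$$

### B. Energy of the lowest odd state

The mirror $P_1$ cuts the bond between sites $0$ and $1$. With $n_\ell=a_\ell^\dagger a_\ell$, the continuity equation at site $1$ is

$$
[n_1,H]=-iJ\left(K_{1,0}-K_{2,1}\right).
$$

Its matrix element between $\psi$ and $\chi_1$ gives

$$
\Omega_1\langle n_1\rangle_*=-iJ\,(j_0-j_1). \tag{14}
$$

Since $\psi$ is even and $\chi_1$ is odd, we have $\langle n_0\rangle_*=-\langle n_1\rangle_*$ and $j_{-1}=j_1$. Equations (11) and (13) then give $j_1=j_0\cos q_1$. Equation (14) becomes

$$
\Omega_1\langle n_1-n_0\rangle_*=-i\,\varepsilon(q_1)\,j_0 . \tag{15}
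$$

By Eq. (7), the density difference and the current on this bond involve the same two operators:

$$
n_1-n_0=-i\left(c_1^\dagger d_1-d_1^\dagger c_1\right),\qquad K_{1,0}=c_1^\dagger d_1+d_1^\dagger c_1 .
$$

Set $A=\langle c_1^\dagger d_1\rangle_*>0$ and $B=\langle d_1^\dagger c_1\rangle_*\ge0$. Equation (15) now reads $\Omega_1(A-B)=\varepsilon(q_1)(A+B)$. It follows that $A>B$ and

$$
\Omega_1=\varepsilon(q_1)\,\frac{A+B}{A-B}\ \ge\ \varepsilon(q_1). \tag{16}
$$

For $N\ge2$ we have $B>0$, and the inequality is strict.

### C. Other momenta

Let $\Xi$ be an eigenstate of $H$ with momentum $q\ne0$.

If $q\neq\pi$, then $P_1\Xi$ has momentum $-q$ and is orthogonal to $\Xi$. The vector $(1-P_1)\Xi$ is thus a nonzero $P_1$-odd eigenstate with the same energy, so the excitation energy is at least $\Omega_1$. By Eq. (12), this argument applies to a momentum component of $\chi_0$. Hence $\Omega_0\ge\Omega_1$.

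If $q=\pi$, then $\Xi$ cannot be even under both $P_0$ and $P_1$, because $T=P_1P_0$. It has a nonzero odd component for one of the two mirrors. Its excitation energy is therefore at least $\min(\Omega_0,\Omega_1)=\Omega_1$.

We conclude that $\omega(q)\ge\Omega_1$ for all $q\ne0$. By Eq. (13), equality holds at $q=\pm q_1$. Together with Eq. (16), this proves Result 1.

### D. Discussion

Equation (16) is an exact counterpart of the Bogoliubov formula $\omega=\varepsilon\,(u+v)/(u-v)$, where $u$ and $v$ are the magnitudes of the quasiparticle amplitudes. It holds with or without a condensate.

Reference [2] found that the Feynman relation, which is an upper bound, misses the quadratic spectrum of a single vacancy. Equation (5) is a lower bound that gives the lowest excitation of a hard-core vacancy exactly.

The bound also limits how soft the spectrum can be. At no point of the phase diagram can $\omega(q_1)$ vanish faster than $L^{-2}$. In particular, dressing by particle-hole fluctuations can only make a defect lighter.

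## V. Superfluid fraction

### A. Response to a twist

We now return to the site-occupation basis $|n\rangle$, in which $\psi(n)>0$. Let $h$ run over all hops $n\to n'$ of one atom from a site $\ell$ to $\ell+1$. Give each hop the weight

$$
w_h=J\,\langle n'|a^\dagger_{\ell+1}a_\ell|n\rangle\,\psi(n)\psi(n')>0,
$$

and write $\delta_h\Theta=\Theta(n')-\Theta(n)$. For any real function $\Theta$, the normalized state $\psi e^{i\Theta}$ has energy

$$
\langle H(\theta)\rangle=E_0+2\sum_h w_h\left[1-\cos\left(\delta_h\Theta+\theta/L\right)\right]. \tag{17}
$$

For small $\theta$, the ground state of $H(\theta)$ is nondegenerate, analytic in $\theta$ and translation invariant. The matrix $H'(0)$ is purely imaginary, so first-order perturbation theory gives this state in the form

$$
\psi(n)\left[1+i\theta\phi(n)+O(\theta^2)\right],
$$

with $\phi$ real and translation invariant. The trial state $\psi e^{i\theta\phi}$ differs from it by $O(\theta^2)$, and hence has the correct energy up to $O(\theta^4)$. Equation (17) then yields

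$$
E''(0)=2\sum_h w_h\left(\delta_h\phi+1/L\right)^2 . \tag{18}
$$

### B. Lower bound

Let $X(n)=\sum_\ell \ell\,n_\ell$. For an integer $p$, consider the state

$$
\Xi_p(n)=\psi(n)\exp\left\{2\pi i p\left[\frac{X(n)}{L}+\phi(n)\right]\right\}. \tag{19}
$$

A translation changes $X$ by $N$ modulo $L$ and leaves $\psi$ and $\phi$ unchanged. Thus $\Xi_p$ has momentum $2\pi pN/L$.

Each hop $h$ changes $X$ by $1$ modulo $L$. We use Eq. (17) at $\theta=0$, the inequality $1-\cos x\le x^2/2$, and Eq. (18) to obtain

$$
\langle\Xi_p|H|\Xi_p\rangle-E_0\le2\pi^2p^2E''(0).
$$

Whenever $pN$ is not a multiple of $L$, the variational principle in this momentum sector gives

$$
\omega(2\pi pN/L)\ \le\ \frac{\hbar^2(pk_1)^2}{2m}\,N_{\rm s}. \tag{20}
$$

Take $p=1$, which is allowed precisely when the filling is not an integer. The left-hand side is then the energy of the umklapp excitation at $2k_{\rm F}$. Result 1 bounds it from below:

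$$
\frac{\hbar^2k_1^2}{2m}\,N_{\rm s}\ \ge\ \omega(2\pi N/L)\ \ge\ \omega(q_1)\ \ge\ 4J\sin^2(\pi/L).
$$

Dividing by $\hbar^2k_1^2/(2m)$ proves Result 2.

### C. Sharpness and consequences

For $U\to\infty$ and $N<L$, the Bose-Fermi mapping gives $\omega(q_1)=4J\sin(\pi N/L)\sin(\pi/L)$. Hence

$$
\frac m{m^*}=\eta_L\,\frac{m}{m_{\rm eff}}\,\frac{\sin(\pi N/L)}{\sin(\pi/L)} .
$$

This is Eq. (1) multiplied by $\eta_L$. The first inequality in Eq. (6) is therefore asymptotically saturated by the Tonks-Girardeau gas at every filling below one. The second is saturated by a single hard-core vacancy.

The assumption of incommensurability cannot be dropped, since $N_{\rm s}\to0$ for $N=L$ and $U\to\infty$.

*One defect.* For $N=\nu L\pm1$ with integer $\nu$, Eq. (6) gives $\liminf_{L\to\infty}N_{\rm s}\ge m/m_{\rm eff}$. This holds for vacancies and interstitials alike, in every Mott lobe and up to its tip, where strong-coupling expansions lose control. In this case Eq. (20) also bounds the whole defect band:

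$$
\omega(ka_0)\le\frac{\hbar^2k^2}{2m}\,N_{\rm s}
$$

for every allowed nonzero $k$ in the Brillouin zone.

*Many defects.* Define the finite-size sound velocity $c_L=\omega(q_1)/(\hbar k_1)$ and the Fermi velocity $v_{\rm F}=\pi\hbar N/(mLa_0)$. The first inequality in Eq. (6) becomes

$$
\frac{N_{\rm s}}{N}\ \ge\ \frac{c_L}{v_{\rm F}} . \tag{21}
$$

A linear spectrum at a noninteger filling thus forces a macroscopic superfluid fraction. In a Luttinger liquid [15], Eq. (21) is the statement $K\ge1$ for the Luttinger parameter. Here it holds on every finite ring, without assuming that theory.

## VI. Coupled tubes and higher dimensions

Only the direction of the flow needs to be uniform. Let the sites be $(\ell,\alpha)$, where $\alpha$ labels the vertices of any finite connected transverse graph. We keep the hopping $J$ along $\ell$. We allow arbitrary positive hopping amplitudes on the transverse bonds, as well as site energies and repulsions $U_\alpha>0$ that depend on $\alpha$. None of these parameters may depend on $\ell$.

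Apply the transformation (7) to each tube. A transverse bond and its mirror image give the same hopping term for the $c$ and the $d$ particles, with the original negative sign. The site energies remain diagonal. The sign and connectivity arguments of Sec. III therefore hold unchanged.

In Sec. IV we replace $n_\ell$, $K_{x,y}$, $A$ and $B$ by their sums over $\alpha$. Transverse hopping commutes with $\sum_\alpha n_{\ell,\alpha}$, so the continuity equation keeps its form. In Sec. V we include transverse hops in the sums over $h$. They do not change $X$, so they enter Eqs. (17) and (18) without the terms $\theta/L$ and $1/L$.

Results 1 and 2 thus hold as stated, with $q$ the longitudinal momentum and $N$ the total number of atoms.

In particular, on a cubic lattice of side $L$ in any dimension, every state with nonzero crystal momentum lies at least $\varepsilon(q_1)$ above the ground state. A single vacancy or interstitial gives $N_{\rm s}\ge\eta_L\,m/m_{\rm eff}$ along each axis. Taking $U\to\infty$ extends the spectral bound to hard-core bosons, or equivalently to the spin-1/2 XY model at any magnetization.

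## VII. Conclusions

We have shown that the relation between the superfluid response and the defect mass, found in Ref. [2] for impenetrable bosons, holds at every repulsion as the inequality $N_{\rm s}\ge m/m^*$. We have also shown that $m^*$ never exceeds $m_{\rm eff}/\eta_L$. An incommensurate Bose-Hubbard ring therefore always responds to a twist, and the hard-core vacancy is asymptotically the weakest case.

Three limitations remain:

1. The explicit bound on $N_{\rm s}$ is of order one. This is optimal for one defect, but we have not proved that $N_{\rm s}$ grows in proportion to the number of defects. By Eq. (21), a positive superfluid fraction in the thermodynamic limit would follow from a lower bound on the sound velocity.
2. The proof uses the mirror symmetry of every bond. It covers the single-band model of a deep lattice, but not the continuum Hamiltonian of Ref. [2] at arbitrary depth, nor the second-band interstitial studied there.
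3. Result 1 says nothing about excited states with zero total momentum.

## Bibliography

[1] A. F. Andreev and I. M. Lifshitz, Sov. Phys. JETP **29**, 1107 (1969); G. V. Chester, Phys. Rev. A **2**, 256 (1970).

[2] G. E. Astrakharchik, K. V. Krutitsky, M. Lewenstein, F. Mazzanti, and J. Boronat, *Optical lattices as a tool to study defect-induced superfluidity*, arXiv:1612.07690.

[3] K. V. Krutitsky, Phys. Rep. **607**, 1 (2016).

[4] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970); J. Stat. Phys. **93**, 927 (1998).

[5] G. Chauveau *et al.*, Phys. Rev. Lett. **130**, 226003 (2023); J. Tao, M. Zhao, and I. B. Spielman, Phys. Rev. Lett. **131**, 163401 (2023).

[6] D. Pérez-Cruz, G. E. Astrakharchik, and P. Massignan, Phys. Rev. A **111**, L011302 (2025); arXiv:2603.29603.

[7] E. H. Lieb, R. Seiringer, and J. Yngvason, arXiv:cond-mat/0205570; M. Könenberg, T. Moser, R. Seiringer, and J. Yngvason, arXiv:1407.3568.

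[8] G. Benfatto and V. Mastropietro, arXiv:1012.0403; V. Mastropietro and M. Porta, arXiv:1710.11621.

[9] M. Oshikawa, Phys. Rev. Lett. **90**, 236401 (2003).

[10] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974).

[11] A. Messager and S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977); R. Schrader, Phys. Rev. B **15**, 2798 (1977); G. C. Hegerfeldt, Commun. Math. Phys. **57**, 259 (1977).

[12] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. **16**, 407 (1961); M. Yamanaka, M. Oshikawa, and I. Affleck, Phys. Rev. Lett. **79**, 1110 (1997).

[13] P. Caputo, T. M. Liggett, and T. Richthammer, J. Amer. Math. Soc. **23**, 831 (2010).

[14] M. E. Fisher, M. N. Barber, and D. Jasnow, Phys. Rev. A **8**, 1111 (1973).

[15] F. D. M. Haldane, Phys. Rev. Lett. **47**, 1840 (1981); M. A. Cazalilla, R. Citro, T. Giamarchi, E. Orignac, and M. Rigol, Rev. Mod. Phys. **83**, 1405 (2011).
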